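\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sub}{\mathrm{Sub}_G}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{\mathcal{B}}

\title{On the growth of Betti numbers in higher rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abert, Bergeron, Biringer, Gelander, Nikolov, Raimbault and Samet on the normalized Betti numbers of higher rank locally symmetric spaces. It uses no factor theorem, no classification of invariant random subgroups and no heat kernel estimate.

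The argument turns on a single property of a subgroup: ergodicity on the Furstenberg boundary. By the spectral gap, a local limit of lattices of growing covolume almost never has this property. By recurrence, a nontrivial invariant random subgroup in higher rank almost always has it.

\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme d'Abert, Bergeron, Biringer, Gelander, Nikolov, Raimbault et Samet sur les nombres de Betti normalis\'es en rang sup\'erieur. Un argument de r\'ecurrence y remplace le th\'eor\`eme de Stuck--Zimmer.
\end{abstract}

\section*{Version fran\c{c}aise abr\'eg\'ee}

Notons $X$ l'espace sym\'etrique d'un groupe de Lie simple $G$ de rang r\'eel au moins $2$, et $P$ un parabolique minimal. Le th\'eor\`eme \ref{thm:main} affirme que $b_k(M_n)/\vol(M_n)$ tend vers $\beta_k(X)$ d\`es que les quotients compacts $M_n$ de $X$ sont uniform\'ement \'epais et que leur volume tend vers l'infini. La propri\'et\'e (T) interdit \`a une limite locale des r\'eseaux correspondants d'agir ergodiquement sur $G/P$ (proposition \ref{prop:gap}). Or un sous-groupe al\'eatoire invariant de $G$ est presque s\^urement trivial ou ergodique sur $G/P$ (proposition \ref{prop:rank}). La limite est donc triviale, et une majoration ponctuelle des formes harmoniques permet de conclure.

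\section{Introduction}

Let $X=G/K$ be the symmetric space of a simple Lie group $G$ of real rank at least two. Complete connected Riemannian manifolds with universal cover $X$ are called $X$-manifolds. Write $b_k(M)$ for the Betti numbers of such a manifold and $\beta_k(X)$ for the $L^2$-Betti numbers of $X$, whose definition is recalled in Section \ref{sec:betti}. The purpose of this note is to give a direct proof of the following result.

\begin{theorem}[Abert, Bergeron, Biringer, Gelander, Nikolov, Raimbault, Samet]\label{thm:main}
Suppose that the closed $X$-manifolds $M_n$ all have injectivity radius at least some $\rho>0$, and that $\vol(M_n)\to\infty$. Then, for $0\le k\le \dim X$,
$$\lim_{n\to\infty}\frac{b_k(M_n)}{\vol(M_n)}=\beta_k(X).$$
\end{theorem}

The main step is to show that the injectivity radius is large at most points of $M_n$. We prove this for arbitrary finite volume $X$-manifolds with volume tending to infinity (Corollary \ref{cor:thin}).

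Theorem \ref{thm:main} was announced in \cite{note} and proved in \cite{annals}. The argument of \cite{note} begins by classifying the ergodic invariant random subgroups of $G$. This requires Margulis' normal subgroup theorem and the Stuck--Zimmer theorem \cite{SZ}, which in turn rests on the intermediate factor theorem \cite{NZ}. The accumulation points of the set of lattices are then determined, and Gaussian bounds on the heat kernel give the Betti numbers. The hypothesis on the injectivity radius was later removed in \cite{ABBG}, with the same rigidity input. Recently Gekhtman, Machado, Solan and Yifrach \cite{GMSY1} proved the main step without the Stuck--Zimmer theorem, and with a rate. They use an effective Nevo--Zimmer structure theorem, established in the companion paper \cite{GMSY2}.

Our proof gives neither a classification nor a rate, and it uses none of these results. It consists of two short propositions on the action of a random subgroup on the Furstenberg boundary $G/P$. Proposition \ref{prop:gap} says that limits of lattices of growing covolume are not ergodic on $G/P$. Proposition \ref{prop:rank} says that nontrivial invariant random subgroups are.

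Several of the ideas have a history. Playing amenability against property (T) is Margulis' strategy, and contracting a function on $G/P$ by a singular element is the basic device in his factor theorem \cite[Chapter IV]{Margulis}. Proposition \ref{prop:gap} is a counterpart of the fact that local limits of expander graphs are not Liouville, see Benjamini--Curien \cite{BC} and Salez \cite{Salez}. For the passage from the Liouville property to amenability see also \cite{Kaimanovich,HT}. Property (T) is applied to square roots of densities in \cite{GMSY1} as well. The use of invariant random subgroups and the final Euler characteristic argument are taken from \cite{note}.

The statement of Proposition \ref{prop:rank} also follows from the Stuck--Zimmer theorem. What seems to be new is its direct proof, and the observation that it suffices. A contracted function acquires a unipotent symmetry, and by recurrence it keeps the symmetries it had before. This already makes it constant, so there are no factors to classify.

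\section{The proof}

We may take $G$ to be the identity component of $\mathrm{Isom}(X)$. It has trivial center and finite index in $\mathrm{Isom}(X)$. Let $\g$ be its Lie algebra and $o\in X$ the point fixed by $K$. Fix an Iwasawa decomposition $G=KAN$, and let $P=Z_K(A)AN$ be the minimal parabolic subgroup. Haar measure on $G$ is bi-invariant; on $G$ and its quotients by lattices we denote it by $|\cdot|$.

Besides basic Lie theory, the theorems of Poincar\'e and Birkhoff, and standard elliptic theory, we use four classical facts.

\begin{itemize}
\item[(a)] \emph{Property (T)} \cite[\S\S1.6, 6.2]{BHV}. There are a probability measure $\nu$ on $G$ and $\eps<1$ such that $\|\int\pi(a)\,d\nu(a)\|\le\eps$ for every unitary representation $\pi$ without nonzero invariant vectors. Replacing $\nu$ by a convolution power makes $\eps$ as small as we wish.

\item[(b)] \emph{Amenability of $P$} \cite[Appendix G]{BHV}. There are compactly supported probability measures $m_j$ on $P$ with $\|pm_j-m_j\|\to0$ in total variation for each $p\in P$.

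\item[(c)] \emph{The big Bruhat cell} \cite[Chapters VII, VIII]{Knapp}. Let $H\neq0$ lie in the closed positive Weyl chamber, and let $L=Z_G(H)$. Let $V$ and $U\subset N$ be the nontrivial connected subgroups whose Lie algebras are the sums of the negative and of the positive eigenspaces of $\mathrm{ad}\,H$. Multiplication $V\times L\times U\to G$ is a diffeomorphism onto an open set of full measure.

\item[(d)] \emph{$L^2$-Betti numbers} \cite{Borel,Atiyah}. One has $\beta_k(X)=0$ for $k\ne\frac12\dim X$, and every closed $X$-manifold satisfies $\chi(M)=\vol(M)\sum_k(-1)^k\beta_k(X)$.
\end{itemize}

\subsection{Random subgroups and their invariant functions}

The set $\Sub$ of closed subgroups of $G$ is compact and metrizable in the Chabauty topology, and conjugation $\Lambda^g=g^{-1}\Lambda g$ is a continuous action. If $\Lambda_n\to\Lambda$, each element of $\Lambda$ is a limit of elements $\lambda_n\in\Lambda_n$. The subgroups that meet a given compact set form a closed subset of $\Sub$.

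Conjugation invariant probability measures on $\Sub$ are called \emph{invariant random subgroups} (IRSs). They form a weakly compact set. A lattice $\Gamma$ gives an IRS $\mu_\Gamma$, the image of the invariant probability measure on $\Gamma\backslash G$ under $\Gamma g\mapsto\Gamma^g$.

Functions are real valued, and $(af)(g)=f(a^{-1}g)$ denotes left translation. For $\Lambda\in\Sub$ put
$$\B_\Lambda=\{f\in L^\infty(G):\ \|f\|_\infty\le1,\ \lambda f=f\text{ for all }\lambda\in\Lambda\}.$$
The unit ball of $L^\infty(G)$ is compact and metrizable in the weak* topology. Left and right translations act continuously on it, so stabilizers of functions are closed subgroups.

\begin{definition}
A closed subgroup $\Lambda$ is \emph{Liouville} if every right $P$-invariant $f\in\B_\Lambda$ is constant, that is, if $\Lambda$ acts ergodically on $G/P$.
\end{definition}

The name refers to the correspondence between $L^\infty(G/P)$ and bounded harmonic functions on $X$, which we will not need.

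\begin{lemma}\label{lem:closed}
If $\Lambda_n\to\Lambda$ and $f_n\in\B_{\Lambda_n}$ converges weak* to $f$, then $f\in\B_\Lambda$.
\end{lemma}

\begin{proof}
Write $\lambda\in\Lambda$ as a limit of $\lambda_n\in\Lambda_n$. For $\psi\in L^1(G)$ we have $\lambda_n\psi\to\lambda\psi$ in $L^1$. Hence $\int(\lambda\psi-\psi)f=\lim\int(\lambda_n\psi-\psi)f_n=0$.
\end{proof}

\subsection{Local limits and the spectral gap}

\begin{proposition}\label{prop:gap}
Let $\Gamma_n<G$ be lattices with $|\Gamma_n\backslash G|\to\infty$ and $\mu_{\Gamma_n}\to\mu$. Then $\mu$-almost no $\Lambda$ is Liouville.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and take $\nu$ as in (a). For a probability density $\varphi\in C_c(G)$, set
$$D_\varphi(a,\Lambda)=\max_{f\in\B_\Lambda}\int_G(a\varphi-\varphi)f\ \in[0,2].$$
By Lemma \ref{lem:closed} and weak* compactness, the maximum is attained and $D_\varphi$ is upper semicontinuous on $G\times\Sub$.

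\medskip
\noindent\emph{Step 1. For every $\varphi$ we have}
\begin{equation}\label{eq:lower}
\iint D_\varphi\,d\nu\,d\mu\ \ge\ 2-2\eps .
\end{equation}
Let $\Gamma$ be a lattice and $Y=\Gamma\backslash G$. For $x=\Gamma g$ and $y=\Gamma h$ put $\Phi(x,y)=\sum_{\gamma\in\Gamma}\varphi(g^{-1}\gamma h)$. If $F:Y\to[-1,1]$ is measurable, then $t\mapsto F(xt)$ lies in $\B_{\Gamma^g}$, and unfolding gives
$$\int_G(a\varphi-\varphi)(t)\,F(xt)\,dt=\int_Y\bigl(\Phi(xa,y)-\Phi(x,y)\bigr)F(y)\,dy .$$
Take $F$ to be the sign of the difference on the right, and write $\xi_y(x)=\Phi(x,y)^{1/2}$. Since $|u^2-v^2|\ge(u-v)^2$ for $u,v\ge0$, we get
\begin{equation}\label{eq:sqrt}
D_\varphi(a,\Gamma^g)\ \ge\ \int_Y\bigl(\xi_y(xa)-\xi_y(x)\bigr)^2\,dy .
\end{equation}

Now fix $y$. Unfolding in the other variable gives $\int_Y\Phi(x,y)\,dx=1$. So $\xi_y$ is a unit vector of $L^2(Y)$, supported in $yS^{-1}$ where $S=\mathrm{supp}\,\varphi$. By Cauchy--Schwarz, its projection to the constants has squared norm at most $|S|/|Y|$. Applying (a) to the orthogonal complement of the constants, we obtain
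$$\int_G\int_Y\bigl(\xi_y(xa)-\xi_y(x)\bigr)^2dx\,d\nu(a)
=2-2\int_G\int_Y\xi_y(xa)\xi_y(x)\,dx\,d\nu(a)\ \ge\ 2-2\eps-\frac{2|S|}{|Y|}.$$
Average this over $y\in Y$. By Fubini and \eqref{eq:sqrt},
$$\iint D_\varphi\,d\nu\,d\mu_\Gamma\ \ge\ 2-2\eps-\frac{2|S|}{|Y|}.$$
Taking $\Gamma=\Gamma_n$ and $n\to\infty$ proves \eqref{eq:lower}, because $D_\varphi$ is bounded and upper semicontinuous.

\medskip
\noindent\emph{Step 2. Averaging over $P$.}
Fix one density $\varphi$. With $m_j$ as in (b), define probability densities $\varphi_j\in C_c(G)$ by $\varphi_j(t)=\int_P\varphi(tp^{-1})\,dm_j(p)$. Let $\Lambda$ be Liouville, let $a\in G$, and let $f_j\in\B_\Lambda$ attain $D_{\varphi_j}(a,\Lambda)$. Then
$$D_{\varphi_j}(a,\Lambda)=\int_G(a\varphi-\varphi)F_j,\qquad\text{where }F_j(t)=\int_Pf_j(tp)\,dm_j(p).$$
We have $F_j\in\B_\Lambda$, and $\|F_j(\cdot\,p)-F_j\|_\infty\le\|pm_j-m_j\|\to0$ for $p\in P$. Every weak* limit point of $(F_j)$ is therefore a right $P$-invariant element of $\B_\Lambda$, hence constant. As $a\varphi-\varphi$ has integral zero, $D_{\varphi_j}(a,\Lambda)\to0$.

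By dominated convergence, the Borel set $Z=\{\Lambda:\int D_{\varphi_j}(a,\Lambda)\,d\nu(a)\to0\}$ thus contains all Liouville subgroups. Applying \eqref{eq:lower} to $\varphi_j$ and letting $j\to\infty$ gives $2(1-\mu(Z))\ge2-2\eps$. So $\mu(Z)\le\eps$, and $\eps$ was arbitrary.
\end{proof}

\subsection{Recurrence and local convergence in higher rank}

We need a weak form of the Borel density theorem for IRSs \cite[\S2]{annals}. We include a proof, which follows the method of Furstenberg \cite{Furstenberg} and Dani \cite{Dani}.

\begin{lemma}\label{lem:irr}
Let $\mu$ be an IRS. For $\mu$-almost every $\Lambda\neq\{\id\}$, the group $\Ad(\Lambda)$ acts irreducibly on $\g$.
\end{lemma}

\begin{proof}
Let $E(\Lambda)$ be the linear span of $\Ad(\Lambda)$ in $\mathrm{End}(\g)$. Its dimension is lower semicontinuous in $\Lambda$, and $E$ is continuous on each set where the dimension is fixed. So $E$ is a Borel map to the Grassmannian of $\mathrm{End}(\g)$, and $E_*\mu$ is invariant under conjugation by $G$.

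If $u\in G$ is unipotent, each orbit of $u$ in the Grassmannian has Pl\"ucker coordinates that are polynomial in time, and so converges to a fixed point. Thus the recurrent points of $u$ are fixed. By Poincar\'e recurrence, $u$ fixes $E(\Lambda)$ almost surely. Countably many unipotent elements generate a dense subgroup of $G$, so almost surely all of $G$ fixes $E(\Lambda)$.

For such a $\Lambda$, an $\Ad(\Lambda)$-invariant subspace of $\g$ is preserved by $E(\Lambda)=E(\Lambda^g)$, hence by every conjugate $\Lambda^g$. If $\Lambda\ne\{\id\}$, these conjugates generate a dense subgroup of $G$. The subspace is then an ideal, so it is $0$ or $\g$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $\mu$ be an IRS. Then $\mu$-almost every $\Lambda\ne\{\id\}$ is Liouville.
\end{proposition}

\begin{proof}
Let $\alpha$ be a simple restricted root. Since the rank is at least two, the closed positive chamber contains some $H\neq0$ with $\alpha(H)=0$. Let $V,L,U$ be as in (c), and put $s=\exp H\in P$. We will prove:
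\begin{itemize}
\item[$(*)$] for almost every $\Lambda\ne\{\id\}$, every right $P$-invariant $f\in\B_\Lambda$ is right $L$-invariant.
\end{itemize}
This suffices: $L$ contains $\exp\g_{-\alpha}$, and as $\alpha$ runs over the finitely many simple roots, these sets together with $P$ generate $G$.

\medskip
\noindent\emph{Step 1. The choice of $\Lambda$.}
Call $\Lambda$ \emph{recurrent} if, for every neighborhood $W$ of $\Lambda$ in $\Sub$, the set $\{n\ge1:\Lambda^{s^n}\in W\}$ has positive lower density. By Birkhoff's theorem, almost every point of a measurable set returns to it with positive frequency. Applying this to a countable base of $\Sub$ gives a conull Borel set of recurrent subgroups. By the invariance of $\mu$ and Fubini, almost every $\Lambda$ is such that $\Lambda^g$ is recurrent for almost every $g\in G$.

Fix $\Lambda$ with this property and with $\Ad(\Lambda)$ irreducible. By Lemma \ref{lem:irr}, this covers almost every $\Lambda\neq\{\id\}$. Let $f\in\B_\Lambda$ be right $P$-invariant, and represent it by a Borel function $G/P\to[-1,1]$.

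\medskip
\noindent\emph{Step 2. Contraction.}
For $g\in G$ define elements of $L^\infty(G)$ by
$$f_{g,n}(h)=f(gs^nh),\qquad f_g(vlu)=f(gl)\quad(v\in V,\ l\in L,\ u\in U).$$
Then $f_{g,n}\in\B_{\Lambda^{gs^n}}$, and $f_g$ is left $V$-invariant. Fix a probability measure $\sigma$ on $G$ equivalent to Haar measure, and put $\delta_n(g)=\|f_{g,n}-f_g\|_{L^1(\sigma)}$.

Let $h=vlu$. Since $s$ commutes with $l$ and $s^nu\in P$,
$$f_{g,n}(h)=f(g\,s^nvs^{-n}\,l),\qquad\text{and}\qquad s^nvs^{-n}\to\id .$$
Right translation is continuous on $L^1_{\mathrm{loc}}(G)$ and $f$ is bounded, so $\int|f_{g,n}(h)-f_g(h)|\,d\sigma(g)\to0$ for each $h\in VLU$. Integrating over $h$ gives $\int\delta_n\,d\sigma\to0$. By Fatou's lemma, almost every $g$ satisfies
\begin{equation}\label{eq:cesaro}
\liminf_{T\to\infty}\frac1T\sum_{n=1}^T\delta_n(g)=0 .
\end{equation}

\medskip
\noindent\emph{Step 3. The function $f_g$ is constant.}
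Take $g$ such that \eqref{eq:cesaro} holds and $\Lambda^g$ is recurrent. By \eqref{eq:cesaro}, the infimum of $\delta_n(g)$ over any set of $n$ of positive lower density is zero. We can therefore choose integers $n_i$ with
$$\Lambda^{gs^{n_i}}\to\Lambda^g\qquad\text{and}\qquad\delta_{n_i}(g)\to0 .$$
The functions $f_{g,n_i}$ are uniformly bounded, so they converge weak* to $f_g$. Lemma \ref{lem:closed} gives $f_g\in\B_{\Lambda^g}$.

The stabilizer of $f_g$ under left translation is thus a closed subgroup containing both $V$ and $\Lambda^g$. Its Lie algebra is nonzero and $\Ad(\Lambda^g)$-invariant, so it equals $\g$. Hence $f_g$ is essentially constant.

\medskip
By (c), this means that $l\mapsto f(gl)$ is essentially constant on $L$, for almost every $g$. Given $l_0\in L$, we thus have $f(gll_0)=f(gl)$ for almost every $(g,l)\in G\times L$. Fixing one $l$ for which this holds for almost every $g$, we see that $f$ is right $l_0$-invariant. This proves $(*)$.
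\end{proof}

\begin{theorem}\label{thm:irs}
If $\Gamma_n<G$ are lattices with $|\Gamma_n\backslash G|\to\infty$, then $\mu_{\Gamma_n}$ converges to the Dirac mass at $\{\id\}$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:gap} and \ref{prop:rank}, every subsequential limit gives measure zero to the nontrivial subgroups. The claim follows by compactness.
\end{proof}

Let $M_{<r}$ be the set of points of $M$ at which the injectivity radius is smaller than $r$.

\begin{corollary}\label{cor:thin}
If $M_n$ are finite volume $X$-manifolds with $\vol(M_n)\to\infty$, then for each $r>0$
$$\frac{\vol((M_n)_{<r})}{\vol(M_n)}\longrightarrow0 .$$
\end{corollary}

\begin{proof}
Write $M_n=\Gamma_n'\backslash X$ with $\Gamma'_n<\mathrm{Isom}(X)$ discrete and torsion free. Put $q=[\mathrm{Isom}(X):G]$ and $\Gamma_n=\Gamma_n'\cap G$. The $\Gamma_n$ are lattices of covolume tending to infinity. The map $\Gamma_ng\mapsto\Gamma_n'go$ carries the invariant probability measure to the normalized volume of $M_n$.

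If $\Gamma_n'go\in(M_n)_{<r}$, some $\gamma\in\Gamma_n'\setminus\{\id\}$ moves $go$ by less than $2r$. Then $\gamma^q\in\Gamma_n$ moves $go$ by less than $R=2qr$. The orbits of $\gamma^q$ are unbounded, so one of its powers moves $go$ by a distance in $[R,2R]$. Hence $\Gamma_n^g$ meets the compact set $\{h\in G:R\le\mathrm{dist}(o,ho)\le2R\}$. The subgroups meeting this set form a closed subset of $\Sub$ that does not contain $\{\id\}$. Its $\mu_{\Gamma_n}$-measure tends to zero by Theorem \ref{thm:irs}.
\end{proof}

\subsection{Harmonic forms and $L^2$-Betti numbers}\label{sec:betti}

Let $\Delta$ be the Hodge Laplacian on $k$-forms of $X$, and $e^{-t\Delta}(x,y)$ its heat kernel. As in \cite{note},
$$\beta_k(X)=\lim_{t\to\infty}\mathrm{tr}\,e^{-t\Delta}(o,o).$$
We compare this number with a local extremal quantity, in the manner of Kazhdan \cite{Kazhdan} and DeGeorge--Wallach \cite{DW}. Let $w$ run over a fixed orthonormal basis of $\bigwedge^kT_o^*X$. For $0<r\le\infty$, with $B(o,\infty)=X$, set
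$$c_r(w)=\sup\Bigl\{\langle\omega(o),w\rangle^2:\ \Delta\omega=0\text{ on }B(o,r),\ \int_{B(o,r)}|\omega|^2\le1\Bigr\},\qquad\beta_{k,r}=\sum_wc_r(w),$$
where $\omega$ ranges over smooth $k$-forms on the open ball $B(o,r)$.

\begin{lemma}\label{lem:local}
The numbers $\beta_{k,r}$ are finite, and they decrease to $\beta_k(X)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By interior elliptic estimates, the $L^2$-norm of a harmonic form on a ball bounds the form and its derivatives on any smaller ball. So $c_r(w)$ is finite. By restriction it is nonincreasing in $r$ and at least $c_\infty(w)$. A sequence of almost extremal forms with $r\to\infty$ has a subsequence converging locally smoothly to a harmonic form on $X$ of norm at most one. Hence $c_r(w)\to c_\infty(w)$.

It remains to see that $\beta_{k,\infty}=\beta_k(X)$. The $L^2$-form $\kappa_t=e^{-t\Delta}(\cdot,o)w$ satisfies $\|\kappa_t\|^2=\langle e^{-2t\Delta}(o,o)w,w\rangle$. By the spectral theorem, $\kappa_t=e^{-(t-1)\Delta}\kappa_1$ converges in $L^2$ to the harmonic projection $\kappa$ of $\kappa_1$. For a harmonic $L^2$-form $\omega$ we have $\langle\omega,\kappa\rangle=\langle\omega,\kappa_1\rangle=\langle\omega(o),w\rangle$. So $\|\kappa\|^2=c_\infty(w)$, and we sum over $w$.
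\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}

By Hodge theory, the harmonic $k$-forms on $M_n$ have an orthonormal basis $(\omega_i)$ with $b_k(M_n)$ elements. Suppose that the injectivity radius at $x\in M_n$ is at least $r$, and identify $B(x,r)$ isometrically with $B(o,r)$. For each $w$,
$$\sum_i\langle\omega_i(x),w\rangle^2=\sup\bigl\{\langle\omega(x),w\rangle^2:\ \omega\text{ harmonic on }M_n,\ \|\omega\|_{L^2}\le1\bigr\}\le c_r(w).$$
Hence $\sum_i|\omega_i(x)|^2\le\beta_{k,r}$. With $\rho$ in place of $r$, this bound holds at every point. Integrating over $M_n$ gives
$$\frac{b_k(M_n)}{\vol(M_n)}\ \le\ \beta_{k,r}+\beta_{k,\rho}\,\frac{\vol((M_n)_{<r})}{\vol(M_n)} .$$
Let $n\to\infty$ and then $r\to\infty$. Corollary \ref{cor:thin} and Lemma \ref{lem:local} yield
$$\limsup_{n\to\infty}\frac{b_k(M_n)}{\vol(M_n)}\le\beta_k(X).$$
For $k\ne\frac12\dim X$ the right side is zero by (d), which proves the theorem in these degrees. At most one degree remains. Convergence in that degree follows from the identity
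$$\sum_k(-1)^k\frac{b_k(M_n)}{\vol(M_n)}=\sum_k(-1)^k\beta_k(X),$$
which is the second part of (d). \qed

\begin{thebibliography}{99}
\small

\bibitem{ABBG} M. Abert, N. Bergeron, I. Biringer, T. Gelander, Convergence of normalized Betti numbers in nonpositive curvature, arXiv:1811.02520.

\bibitem{note} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, On the growth of Betti numbers of locally symmetric spaces, C. R. Math. Acad. Sci. Paris 349 (2011); arXiv:1104.5559.

\bibitem{annals} M. Abert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, On the growth of $L^2$-invariants for sequences of lattices in Lie groups, Ann. of Math. 185 (2017), 711--790.

\bibitem{Atiyah} M. F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, Ast\'erisque 32--33 (1976), 43--72.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

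\bibitem{BC} I. Benjamini, N. Curien, Ergodic theory on stationary random graphs, Electron. J. Probab. 17 (2012), no. 93.

\bibitem{Borel} A. Borel, The $L^2$-cohomology of negatively curved Riemannian symmetric spaces, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95--105.

\bibitem{Dani} S. G. Dani, A simple proof of Borel's density theorem, Math. Z. 174 (1980), 81--94.

\bibitem{DW} D. L. DeGeorge, N. R. Wallach, Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$, Ann. of Math. 107 (1978), 133--150.

\bibitem{Furstenberg} H. Furstenberg, A note on Borel's density theorem, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem{GMSY1} I. Gekhtman, S. Machado, O. Solan, Y. Yifrach, Applications of almost stationarity I: quantitative growth of injectivity radius and the Stuck--Zimmer theorem, arXiv:2608.01382.

\bibitem{GMSY2} I. Gekhtman, S. Machado, O. Solan, Y. Yifrach, The structure of almost stationary measures, arXiv:2608.01466.

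\bibitem{HT} Y. Hartman, O. Tamuz, Stabilizer rigidity in irreducible group actions, arXiv:1307.7539.

\bibitem{Kaimanovich} V. A. Kaimanovich, Amenability and the Liouville property, Israel J. Math. 149 (2005), 45--85.

\bibitem{Kazhdan} D. Kazhdan, On arithmetic varieties, in \emph{Lie Groups and Their Representations} (Budapest, 1971), Halsted, 1975.

\bibitem{Knapp} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Margulis} G. A. Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{NZ} A. Nevo, R. J. Zimmer, A generalization of the intermediate factors theorem, J. Anal. Math. 86 (2002), 93--104.

\bibitem{Salez} J. Salez, Sparse expanders have negative curvature, arXiv:2101.08242.

\bibitem{SZ} G. Stuck, R. J. Zimmer, Stabilizers for ergodic actions of higher rank semisimple groups, Ann. of Math. 139 (1994), 723--747.

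\end{thebibliography}

\end{document}
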